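\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ol}{\overline}
\newcommand{\oI}{\overline{I}}
\newcommand{\nb}{\overline{\nu}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}
{\bf SHARP AND UNIFORM BOUNDS FOR\\
THE INTEGRAL CLOSURE OF $I+J^n$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In \cite{DS} Delfino and Swanson showed that for every ideal $I$ of an
excellent local ring $(R,m)$ there is a positive integer $c$ with
$$
\ol{I+m^n}\subseteq \oI+m^{\floor{n/c}}\qquad\mbox{for all } n.
\eqno{(\star)}
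$$
For radical $I$, a theorem of Rees \cite{Rees1} gives the better exponent
$n-k$ with $k$ constant, but this already fails for $I=(x^2)$ in a power
series ring in two variables \cite[Section~3]{DS}. The proof of $(\star)$
goes through approximate solutions of equations of integral dependence, and
it does not identify the true rate of growth of the exponent. Rond
\cite{Rond2} continued along these lines: he bounded the Artin functions of
a class of polynomials and used the bounds to estimate such integral
closures in examples. He also showed that the general linear Artin
approximation conjecture discussed in \cite{DS} is false \cite{Rond1}.

In this paper we determine the true rate of growth. We also replace $m$ by
an arbitrary ideal $J$ and $I$ by an arbitrary power $I^s$, with an error
term that depends on neither $J$ nor $s$.

For an ideal $I$ of a Noetherian ring $R$ and a real number $\alpha$, put
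$$
\ord_I(x)=\sup\{i : x\in I^i\},\qquad
\nb_I(x)=\lim_{N\to\infty}\frac{\ord_I(x^N)}{N},\qquad
I_\alpha=\{x : \nb_I(x)\ge\alpha\}.
$$
The $I_\alpha$ are the rational powers of $I$, and $I_s=\ol{I^s}$ for
positive integers $s$. By Rees' valuation theorem there is a positive integer
$e$ such that all finite values of $\nb_I$ lie in $\frac1e\mathbb Z$. So for
a proper ideal $I$ we may define the positive rational number
$$
\lambda(I)=1-\max\{\nb_I(x) : x\notin\oI\,\}.
$$
{\it Throughout, for a real number $t$ we write $J^t$ for the ordinary power
$J^{\ceil t}$ if $t>0$, and for the unit ideal if $t\le0$.}

\bigskip
\noindent{\bf The main theorem.}
Let $R$ be a quasi-excellent ring of finite Krull dimension, for instance an
excellent local ring, and let $I$ be a proper ideal. There is an integer
$k\ge0$, depending only on $R$ and $I$, such that for every ideal $J$ and all
positive integers $s$ and $n$,
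\begin{equation}\label{eq:main}
\sum_{0\le\alpha\le1} I_{\alpha s}\,J^{(1-\alpha)n}
\ \subseteq\ \ol{I^s+J^n}\ \subseteq\
\sum_{0\le\alpha\le1} I_{\alpha s}\,J^{(1-\alpha)n-k}.
\end{equation}
In particular,
\begin{equation}\label{eq:slope}
\ol{I^s+J^n}\ \subseteq\ \ol{I^s}+J^{\lambda(I^s)\,n-k}.
\end{equation}
\medskip

Since $\lambda(I^s)\ge1/(es)$, the single constant $c=e(k+1)$ satisfies
\begin{equation}\label{eq:c}
\ol{I^s+J^n}\subseteq\ol{I^s}+J^{\floor{n/(cs)}}
\qquad\mbox{for all $J$, $s$ and $n$.}
\end{equation}

The theorem leads to an exact description of the best exponent in $(\star)$.
Suppose that $(R,m)$ is excellent and $\dim R/I>0$, and let $f(n)$ be the
largest integer with $\ol{I+m^n}\subseteq\oI+m^{f(n)}$. We prove that for
large $n$,
$$
f(n)=\lambda n+(\mbox{a periodic function of $n$}),\qquad
\lambda=1-\max\{\nb_I(x) : x\notin\oI:m^\infty\}.
$$
Thus the coefficient $\lambda(I)$ is optimal whenever $m$ is not associated to
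$\oI$. Theorem~\ref{thm:sharp} gives the corresponding statement for every
$J$. We also find exactly what is needed of the ring: in an arbitrary
Noetherian local ring, $(\star)$ holds for some $c$ if and only if
$\oI\widehat R$ is integrally closed (Theorem~\ref{thm:noeth}). The
dependence of $k$ and $c$ on $I$ cannot be removed, even for two-generated
prime ideals of a regular local ring (Example~\ref{ex:dependence}).

The inclusions (\ref{eq:main}) have the shape of the summation formula for
multiplier ideals of Musta\c{t}\u{a} \cite{Mustata} and Takagi \cite{Takagi}.
Summation formulas for rational powers were studied by Banerjee and H\`a
\cite{BH} and by Bisui, Das, H\`a and Monta\~no \cite{BDHM}, for ideals
extended from the two factors of a tensor product. For two ideals of the same
ring the exact formula is false, as is noted in \cite{BDHM}. By
(\ref{eq:main}), a bounded shift in the exponents of $J$ repairs it for
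$\ol{I^s+J^n}$, with no shift on the side of $I$.

For the uniformity in $J$ and $s$ we use the uniform Artin-Rees and
Brian\c{c}on-Skoda theorems. Huneke \cite{Huneke} proved these for large
classes of rings, and Ma, McDonald, R.G.\ and Schwede \cite{MMRS} recently
proved them for quasi-excellent rings of finite dimension. When $I$ is radical
and $s=1$, the main theorem follows at once from the uniform
Brian\c{c}on-Skoda theorem for $R/I$. For $s=1$ and a single ideal $J$, such
as $J=m$, our proofs need only classical results.

\bigskip
The paper is arranged as follows. In Section~2 we pass to a ring in which $I$
is replaced by a power of a principal radical ideal, and we dispose of the
range where $n/s$ is bounded. Section~3 treats large $n/s$ and completes the
proof of the main theorem. Section~4 contains the optimality statements, and
Section~5 gives explicit values of the constants.

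\section{Some reductions}

We first collect the results that we quote. An {\it order function} on a ring
is a map $\nu$ to $[0,\infty]$ with $\nu(0)=\infty$,
$\nu(x-y)\ge\min\{\nu(x),\nu(y)\}$ and $\nu(xy)\ge\nu(x)+\nu(y)$. The limit
$\nb(x)=\lim\nu(x^N)/N$ exists, and $\nb$ is an order function with
$\nb\ge\nu$ and $\nb(x^N)=N\nb(x)$ \cite[Chapter~2]{Rees2}.

For an ideal $I$ of a Noetherian ring and a positive integer $s$ we have
$\nb_{I^s}=\nb_I/s$, and $x\in\ol{I^s}$ if and only if $\nb_I(x)\ge s$.
Hence $\nb_I$ is the minimum of the corresponding functions modulo the minimal
primes. For a nonzero proper ideal of a domain, $\nb_I(x)=\min_v v(x)/v(I)$,
where $v$ runs over the finitely many Rees valuations of $I$. See
\cite[Section~6.9 and Chapter~10]{SH}. This gives the integer $e$ of the
introduction, which we fix from now on. Rounding $\alpha$ up shows that in
(\ref{eq:main}) it is enough to sum over $\alpha\in\frac1{es}\mathbb Z$.

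\begin{theorem}[\cite{MMRS}]\label{thm:uniform}
Let $A$ be a quasi-excellent ring of finite Krull dimension.
\begin{enumerate}
\item For each ideal $K$ of $A$ there is an integer $h\ge0$ such that
$J^n\cap K\subseteq J^{n-h}K$ for all ideals $J$ and all $n$.
\item If $A$ is reduced, there is an integer $h\ge0$ such that
$\ol{J^n}\subseteq J^{n-h}$ for all ideals $J$ and all $n$. Consequently
$\nb_J\le\ord_J+h+1$ for all $J$.
\end{enumerate}
\end{theorem}

The first inclusion of (\ref{eq:main}) is the case $\beta=1-\alpha$ of the
following remark.

\begin{lemma}\label{lem:easy}
Let $C=I^s+J^n$. Then $I_{\alpha s}J^{\beta n}\subseteq C_{\alpha+\beta}$ for
all real $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
As $I^s$ and $J^n$ lie in $C$, we have $\nb_C\ge\nb_I/s$ and
$\nb_C\ge\nb_J/n$. So $\nb_C(xy)\ge\nb_I(x)/s+\nb_J(y)/n$.
\end{proof}

From now until the end of this section, $R$ and $I$ are as in the main
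theorem. Rational powers and integral closures in $R$ are the preimages of the
corresponding ideals of $R/\sqrt0$. Both sums in (\ref{eq:main}) contain
$\ol{I^s}$, hence $\sqrt0$. So we may and do assume that {\it $R$ is reduced}.

The next lemma proves the main theorem when $n/s$ is bounded. It records the
two different weights of $I$ and $J$ by an extra variable, as is done with the
flag ideals of \cite{Odaka}.

\begin{lemma}\label{lem:small}
There is an integer $k_0\ge0$, depending only on $R$, such that for all ideals
$I,J$ and all positive integers $s,n$,
$$
\ol{I^s+J^n}\subseteq\sum_{i=0}^s I^i\,J^{(1-i/s)n-k_0\max\{1,\,n/s\}}.
$$
\end{lemma}

\begin{proof}
Let $k_0$ be the constant of Theorem~\ref{thm:uniform}(2) for the polynomial
ring $R[T]$. Put $d=\max\{s,n\}$, and let $B$ be the ideal of $R[T]$ generated
by $T^{d-n}I$, $T^{d-s}J$ and $T^d$. Both
$$
T^{d^2-sn}I^s=(T^{d-n}I)^s(T^d)^{d-s}\quad\mbox{and}\quad
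T^{d^2-sn}J^n=(T^{d-s}J)^n(T^d)^{d-n}
$$
lie in $B^d$. So if $x\in\ol{I^s+J^n}$, then
$xT^{d^2-sn}\in\ol{B^d}\subseteq B^{d-k_0}$. The ideal $B^{d-k_0}$ is generated
by the sets $I^iJ^jT^{d(i+j+r)-ni-sj}$ with $i,j,r\ge0$ and $i+j+r\ge d-k_0$.
Comparing coefficients of $T^{d^2-sn}$, we see that $x$ lies in the sum of the
ideals $I^iJ^j$ for which
$$
d(d-k_0)-ni-sj\le d^2-sn,
$$
that is, $j\ge(1-i/s)n-k_0d/s$. The terms with $i\ge s$ lie in $I^s$, which is
the last summand in the statement.
\end{proof}

The loss in this lemma grows with $n/s$, so for $s=1$ it gives nothing towards
$(\star)$ unless $k_0=0$. For large $n/s$ we change the ring. Delfino and
Swanson make $I$ principal by passing to the extended Rees ring
\cite[Proposition~2.2]{DS}. We use instead the extended Rees ring of the
rational powers,
$$
S=\bigoplus_{a\in\mathbb Z}I_{a/e}\,u^{-a}\subseteq R[u,u^{-1}],
\qquad
G=S/uS=\bigoplus_{a\ge0}I_{a/e}/I_{(a+1)/e},
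$$
where $u$ is a variable of degree $-1$. The advantage is that $G$ is reduced.
This is well known (cf.\ \cite[Section~4]{LT}, \cite[Section~10.5]{SH}), and we
include the short proof.

\begin{lemma}\label{lem:S}
The ring $S$ is a finitely generated $R$-algebra, and $G$ is reduced. There
are integers $l,b\ge0$ such that for every ideal $J$ of $R$,
$$
\ord_{JS}(uy)\le\ord_{JS}(y)+l\quad(y\in S),\qquad
\nb_{JG}(y)\le\ord_{JG}(y)+b\quad(y\in G).
$$
\end{lemma}

\begin{proof}
Let $S'=R[u,Iu^{-e}]\subseteq S$. If $a>0$ and $x\in I_{a/e}$, then
$x^e\in\ol{I^a}$, so $(xu^{-a})^e$ is integral over $S'$. Thus $S$ lies in the
integral closure of the reduced ring $S'$ in its total ring of fractions.
Quasi-excellent rings are Nagata rings, so $S$ is a finite $S'$-module.

If $x\in I_{a/e}\setminus I_{(a+1)/e}$, then $\nb_I(x)=a/e$. Hence
$\nb_I(x^N)=Na/e$ and $x^N\notin I_{(Na+1)/e}$. So the graded ring $G$ has no
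nonzero homogeneous nilpotents, and it is reduced.

Both $S$ and $G$ are quasi-excellent of finite dimension, and $u$ is a
nonzerodivisor of $S$. We get $l$ from Theorem~\ref{thm:uniform}(1) for the
ideal $uS$, and $b$ from Theorem~\ref{thm:uniform}(2) for $G$.
\end{proof}

Fix an ideal $J$. For a positive rational number $\rho$ we filter $S$ by
giving $J$ weight $1$ and $u$ weight $\rho$:
\begin{equation}\label{eq:F}
F_t=\sum_{a\ge0}u^aJ^{t-a\rho}S\quad(t\in\mathbb R),\qquad
\nu_\rho(x)=\sup\{t : x\in F_t\}.
\end{equation}
Then $\nu_\rho$ is an order function. Its finite values lie in the discrete
set $\mathbb N+\rho\mathbb N$, and $x\in F_t$ if and only if
$\nu_\rho(x)\ge t$.

\begin{lemma}\label{lem:translate}
Let $C=I^s+J^n$ and $\rho=n/(es)$. Then
$$
F_t\cap R=\sum_{a\ge0}I_{a/e}\,J^{t-a\rho},
$$
and an element $x$ of $R$ lies in $\ol C$ if and only if $\nb_\rho(x)\ge n$.
\end{lemma}

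\begin{proof}
The ideal $u^aJ^iS$ is graded, and its part of degree zero is $I_{a/e}J^i$.
This gives the formula. Taking $a=0$ and $a=es$ in it shows that
$C\subseteq F_n$. On the other hand $F_t\cap R\subseteq C_{t/n}$ by
Lemma~\ref{lem:easy}. Thus $n\ord_C\le\nu_\rho\le n\nb_C$ on $R$, and so
$\nb_\rho=n\nb_C$ on $R$.
\end{proof}

What remains is to bound $\nb_\rho-\nu_\rho$ for large $\rho$, independently
of $\rho$ and $J$.

\section{Proof of the main theorem}

To bound $\nb_\rho-\nu_\rho$ it is enough to bound
$\nu_\rho(x^2)-2\nu_\rho(x)$. This is the usual criterion for a Banach ring to
be uniform (cf.\ \cite[Section~2.8]{KL}). Its merit here is that it involves
only a bounded number of consecutive steps of the filtration. Over a range of
length $\rho-l$, the filtered ring $S$ behaves like a polynomial ring over the
reduced ring $G$, and in that polynomial ring squares are easy to control.

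We state the result for an arbitrary ring $S$, as this will be convenient in
Section~5.

\begin{prop}\label{prop:key}
Let $S$ be a ring, $J$ an ideal of $S$, $u\in S$ and $G=S/uS$. Let $l,b\ge0$
be such that
\begin{enumerate}
\item[\rm(A)] $\ord_J(uy)\le\ord_J(y)+l$ for all $y\in S$,
\item[\rm(B)] $\nb_{JG}(y)\le\ord_{JG}(y)+b$ for all $y\in G$.
\end{enumerate}
Define $\nu_\rho$ by {\rm(\ref{eq:F})}. If $\rho>l+2b$, then
$\nb_\rho(x)\le\nu_\rho(x)+2b$ for all $x\in S$.
\end{prop}

\begin{proof}
For a polynomial $p=\sum p_aU^a\in S[U]$ put
$$
w(p)=\min_a\{\ord_J(p_a)+a\rho\},\qquad
w'(p)=\min_a\{\ord_{JG}(p_a)+a\rho\},
$$
where in $w'$ the coefficients are read in $G$. These are order functions on
$S[U]$, and $w'\ge w$. An element $x$ of $S$ lies in $F_t$ exactly when
$x=p(u)$ for some $p$ with $w(p)\ge t$.

\smallskip
{\it Step one: If $q(u)=0$ and $w(q)\ge t$, then $w'(q)\ge t+\rho-l$.}

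Write $q=(U-u)\sum h_aU^a$ and set $h_{-1}=0$, so that $uh_a=h_{a-1}-q_a$. We
claim that $h_a\in J^{t-a\rho-l}$ for all $a$. If this holds for $a-1$, then
$h_{a-1}\in J^{t-a\rho}$ because $\rho\ge l$. Hence $uh_a\in J^{t-a\rho}$, and
(A) gives the claim for $a$. Modulo $u$ we have
$q_a\equiv h_{a-1}\in J^{t+\rho-l-a\rho}$, as required.

\smallskip
Now let $x\in S$ with $t=\nu_\rho(x)$ finite, and choose $p$ with $p(u)=x$ and
$w(p)=t$.

\smallskip
{\it Step two: $w'(p)=t$.}

Otherwise choose $t'$ with $t<t'\le\min\{w'(p),\,t+\rho-l\}$. For
$0\le a\le\deg p$ write $p_a=y_a+uz_a$ with $y_a\in J^{t'-a\rho}$. Then
$uz_a\in J^{t-a\rho}$, so by (A),
$z_a\in J^{t-a\rho-l}\subseteq J^{t'-(a+1)\rho}$. Hence
$x=\sum y_au^a+\sum z_au^{a+1}\in F_{t'}$, which contradicts $\nu_\rho(x)=t$.

\smallskip
{\it Step three: $w'(p^2)\le2t+2b$.}

Let $\tau=\min_a\{\nb_{JG}(p_a)+a\rho\}$. By Step two and (B), $\tau\le t+b$.
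Let $a$ be the least index at which this minimum is attained. The coefficient
of $U^{2a}$ in $p^2$ is the sum of $p_a^2$ and of products $p_ip_j$ with
$i+j=2a$ and $i<a$. For each such product,
$$
\nb_{JG}(p_ip_j)>2\tau-2a\rho=\nb_{JG}(p_a^2).
$$
So $\nb_{JG}$ takes the value $2\tau-2a\rho$ on this coefficient. As
$\ord_{JG}\le\nb_{JG}$, we get $w'(p^2)\le2\tau\le2t+2b$.

\smallskip
{\it Step four: $\nu_\rho(x^2)\le2t+2b$.}

Otherwise $x^2=r(u)$ for a polynomial $r$ with $w(r)>2t+2b$. The polynomial
$q=p^2-r$ satisfies $q(u)=0$ and $w(q)\ge2t$. By Step one,
$w'(q)\ge2t+\rho-l>2t+2b$. Then $w'(p^2)\ge\min\{w'(q),w'(r)\}>2t+2b$, which
contradicts Step three.

\smallskip
We have shown that $\nu_\rho(x^2)\le2\nu_\rho(x)+2b$ for all $x$, the case
$\nu_\rho(x)=\infty$ being trivial. By induction,
$\nu_\rho(x^{2^i})\le2^i\nu_\rho(x)+(2^i-1)2b$. Divide by $2^i$ and let $i$ tend
to infinity.
\end{proof}

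\begin{theorem}[The main theorem]\label{thm:main}
Let $I$ be a proper ideal of a quasi-excellent ring $R$ of finite Krull
dimension. There is an integer $k\ge0$ such that {\rm(\ref{eq:main})} and
{\rm(\ref{eq:slope})} hold for all ideals $J$ and all positive integers $s$
and $n$.
\end{theorem}

\begin{proof}
The first inclusion of (\ref{eq:main}) follows from Lemma~\ref{lem:easy}. For
the second we may assume that $R$ is reduced. Take $k_0$ from
Lemma~\ref{lem:small} and $l,b$ from Lemma~\ref{lem:S}, and put
$$
L=e(l+2b),\qquad k=\max\{2b,\ k_0,\ k_0L\}.
$$
If $n/s\le L$, then Lemma~\ref{lem:small} gives the inclusion, since
$I^i\subseteq I_i$.

Suppose that $n/s>L$, so that $\rho=n/(es)>l+2b$. Let $x\in\ol{I^s+J^n}$. By
Lemma~\ref{lem:translate}, $\nb_\rho(x)\ge n$. By Proposition~\ref{prop:key},
applied to the ideal $JS$, we have $\nu_\rho(x)\ge n-2b$. By
Lemma~\ref{lem:translate} again,
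$$
x\in\sum_{a\ge0}I_{a/e}\,J^{n-2b-a\rho}.
$$
With $\alpha=a/(es)$, the $a$th term is $I_{\alpha s}J^{(1-\alpha)n-2b}$. The
terms with $\alpha>1$ lie in $I_s$, which is the term with $\alpha=1$. This
proves (\ref{eq:main}).

If $\alpha>1-\lambda(I^s)$, then
$I_{\alpha s}=(I^s)_\alpha\subseteq\ol{I^s}$ by the definition of $\lambda$.
All other terms on the right of (\ref{eq:main}) lie in
$J^{\lambda(I^s)n-k}$. This proves (\ref{eq:slope}).
\end{proof}

({\it Comment:} For one fixed $J$, the constant $l$ comes from the ordinary
Artin-Rees lemma, and $b$ comes from the finiteness of the integral closure of
the Rees ring of $JG$. If also $s=1$, the range $n\le L$ is covered by taking
$k\ge L$. So Theorem~\ref{thm:uniform} is needed only for the uniformity in
$J$ and $s$.)

\section{Optimality}

For ideals $I$ and $J$ of a Noetherian ring, put
$$
f_{I,J}(n)=\sup\{t\in\mathbb N : \ol{I+J^n}\subseteq\oI+J^t\}.
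$$
Before computing this function, we show that finitely many of the ideals
$\ol{I+J^n}$ determine all the others.

\begin{prop}\label{prop:recursion}
Let $R$ and $I$ be as in the main theorem, and let $J$ be an ideal. There is
an integer $n_0$ such that for all $n\ge n_0$ and all $q\ge0$,
$$
\ol{I+J^{n+qe}}=\sum_{a=0}^eJ^{q(e-a)}\bigl(I_{a/e}\cap\ol{I+J^n}\bigr).
$$
\end{prop}

\begin{proof}
Both sides contain $\sqrt0$, so we may assume that $R$ is reduced and use the
notation of Section~2. We first note that
\begin{equation}\label{eq:u}
\nu_\rho(uy)=\nu_\rho(y)+\rho\qquad\mbox{for $y\in S$ and $\rho\ge l$.}
\end{equation}
The inequality $\ge$ is clear. Conversely, let
$uy\in F_t=J^tS+uF_{t-\rho}$. Then $u(y-y')\in J^tS$ for some
$y'\in F_{t-\rho}$. Hence $y-y'\in J^{t-l}S\subseteq F_{t-\rho}$, and so
$y\in F_{t-\rho}$.

Put $K_{a,n}=I_{a/e}\cap\ol{I+J^n}$, and let $M_{a,n}$ be its image in
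$G_a=I_{a/e}/I_{(a+1)/e}$. Fix $a$ with $0\le a<e$. Let $n>e\max\{l,b\}$ and
$\rho=n/e$. Take $x\in K_{a,n}$, and put $y=xu^{-a}\in S$. By
Lemma~\ref{lem:translate}, $\nb_\rho(x)\ge e\rho$. Applying (\ref{eq:u}) to the
powers of $x=u^ay$, we get
$$
\nb_\rho(y)\ge(e-a)\rho.
$$
This has two consequences. First, $\nu_{\rho+1}\ge\nu_\rho$, so for
$z\in J^{e-a}$,
$$
\nb_{\rho+1}(xz)=\nb_{\rho+1}(u^ayz)\ge a(\rho+1)+(e-a)\rho+(e-a)=n+e.
$$
By Lemma~\ref{lem:translate} this means that
\begin{equation}\label{eq:mult}
J^{e-a}K_{a,n}\subseteq K_{a,n+e}.
\end{equation}
Second, $F_t$ maps into $J^tG$, so $\nb_{JG}(y)\ge(e-a)\rho$. By
Lemma~\ref{lem:S},
\begin{equation}\label{eq:bound}
M_{a,n}\subseteq J^{(e-a)n/e-b}\,G_a.
\end{equation}

By (\ref{eq:mult}) and (\ref{eq:bound}), for each $n>e\max\{l,b\}$ the sum
$\bigoplus_{q\ge0}M_{a,n+qe}$ is a graded submodule of
$\bigoplus_{q\ge0}J^{q(e-a)}G_a$. The latter is a finitely generated module
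over the Rees ring of $J^{e-a}$, so the submodule is finitely generated too.
We apply this to $e$ consecutive values of $n$ and to all $a<e$. We obtain an
$n_0>e\max\{l,b\}$ such that $M_{a,n+qe}=J^{q(e-a)}M_{a,n}$ for all $n\ge n_0$,
$q\ge0$ and $a<e$. Together with (\ref{eq:mult}) this gives
$$
K_{a,n+qe}=J^{q(e-a)}K_{a,n}+K_{a+1,n+qe}.
$$
Now combine these equalities for $a=0,\ldots,e-1$, and use that
$K_{0,n+qe}=\ol{I+J^{n+qe}}$ and $K_{e,n+qe}=\oI=K_{e,n}$.
\end{proof}

Let
$$
H=\Bigl(\,\bigcap_{t}(\oI+J^t)\Bigr):J^\infty.
$$
If $R$ is local and $J$ is proper, then $H=\oI:J^\infty$. If $H=R$, the ideals
$\oI+J^t$ are eventually constant, and (\ref{eq:slope}) shows that
$f_{I,J}(n)=\infty$ for large $n$. If $H\ne R$, we put
$$
\lambda(I,J)=1-\max\{\nb_I(x) : x\notin H\}.
$$
Then $\lambda(I,J)\ge\lambda(I)$, with equality if $H=\oI$.

\begin{theorem}\label{thm:sharp}
Let $R$ and $I$ be as in the main theorem. There is a constant $k'$, depending
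only on $R$ and $I$, such that for every ideal $J$ with $H\ne R$:
\begin{enumerate}
\item $|f_{I,J}(n)-\lambda(I,J)\,n|\le k'$ for all $n\ge1$;
\item $f_{I,J}(n+e)=f_{I,J}(n)+e\,\lambda(I,J)$ for all sufficiently large $n$
(depending on $J$).
\end{enumerate}
\end{theorem}

\begin{proof}
Write $f=f_{I,J}$, $\lambda=\lambda(I,J)$, $A=R/\oI$ and $Z=\bigcap_tJ^tA$, so
that $HA=Z:J^\infty$. For an ideal $K$ of $A$, put
$o(K)=\sup\{t\in\mathbb N : K\subseteq J^tA\}$. We describe $o(J^iK)$ in two
cases.

Suppose that $K\subseteq HA$. Fix a primary decomposition $0=\bigcap Q_j$ in
$A$, and an integer $h'$ with $(\sqrt{Q_j})^{h'}\subseteq Q_j$ for all $j$. By
Krull's intersection theorem, $Z$ is the kernel of the localization of $A$ at
$1+JA$, so it is the intersection of some of the $Q_j$. Hence
$Z:J^\infty=Z:J^{h'}$, and
\begin{equation}\label{eq:inf}
o(J^iK)=\infty\qquad\mbox{for } i\ge h'.
\end{equation}

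Suppose that $K\not\subseteq HA$, and take $h$ for $K$ as in
Theorem~\ref{thm:uniform}(1). If $o(J^iK)>i+h$, then
$J^iK\subseteq J^{i+h+1}A\cap K\subseteq J^{i+1}K$. This forces
$J^iK\subseteq Z$, which is impossible. So
\begin{equation}\label{eq:fin}
0\le o(J^iK)-i\le h\qquad\mbox{for all } i\ge0.
\end{equation}
The middle term is nondecreasing in $i$, so it is eventually constant.

We prove (1). By (\ref{eq:main}),
$I_{1-\lambda}J^{\lambda n}\subseteq\ol{I+J^n}$, and by the definition of
$\lambda$, $I_{1-\lambda}\not\subseteq H$. So (\ref{eq:fin}) gives
$f(n)\le\ceil{\lambda n}+h$. Here $h$ may be chosen independently of $J$, since
$I_{1-\lambda}$ is one of the ideals $I_{a/e}$ with $0\le a<e$.

For the lower bound let $n\ge e(k+h')$, and consider the terms
$I_\alpha J^{(1-\alpha)n-k}$ of (\ref{eq:main}) with
$\alpha\in\frac1e\mathbb Z$. The term with $\alpha=1$ is $\oI$. If
$1-\lambda<\alpha<1$, then $I_\alpha\subseteq H$ and $(1-\alpha)n-k\ge h'$, so
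the term maps into $Z$ by (\ref{eq:inf}). The remaining terms lie in
$J^{\lambda n-k}$. Hence $f(n)\ge\lambda n-k$. For $n<e(k+h')$ we have
$f(n)\ge0\ge\lambda n-e(k+h')$. This proves (1).

We prove (2). Fix $n\ge n_0$. In the notation of
Proposition~\ref{prop:recursion} and its proof,
$$
f(n+qe)=\min_{0\le a<e}o\bigl(J^{q(e-a)}K_{a,n}A\bigr).
$$
For large $q$, each term on the right is either infinite or an affine function
of $q$. The minimum is finite by (1), so it too is an affine function of $q$
for large $q$. By (1) its slope is $e\lambda$. Letting $n$ run through $e$
consecutive values gives (2).
\end{proof}

Finally we remove the hypothesis on the ring from $(\star)$, as far as that is
possible.

\begin{theorem}\label{thm:noeth}
Let $I$ be an ideal of an arbitrary Noetherian ring $R$. The following are
equivalent:
\begin{enumerate}
\item For every ideal $J$ there is a positive integer $c$ such that
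$\ol{I+J^n}\subseteq\oI+J^{\floor{n/c}}$ for all $n$.
\item For every maximal ideal $m$, $f_{I,m}(n)$ tends to infinity with $n$.
\item For every maximal ideal $m$, the ideal $\oI\widehat{R_m}$ is integrally
closed.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and let $R'=\widehat{R_m}$. We may assume
that $I\subseteq m$. The ideal $\ol{(I+m^n)R'}$ is primary to the maximal ideal,
so it is extended from its contraction to $R_m$. Integral closures contract
under faithfully flat maps \cite[Proposition~1.6.2]{SH} and commute with
localization. Hence $\ol{(I+m^n)R'}=\ol{I+m^n}\,R'$. By (2),
$$
\ol{IR'}\subseteq\bigcap_n\ol{I+m^n}\,R'\subseteq\bigcap_t(\oI R'+m^tR')=\oI R',
$$
which is (3).

Assume (3), and let $J$ be an ideal. By \cite{Brodmann}, applied to the module
$R/\oI$, only finitely many primes are associated to the ideals $\oI+J^t$,
$t\ge1$. Choose maximal ideals $m_1,\ldots,m_r$ such that each of these primes
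lies in one of them, and put $R_i=\widehat{R_{m_i}}$. An element of $R$ lies in
$\oI+J^t$ as soon as its image lies in $(\oI+J^t)R_i$ for every $i$. Each $R_i$
is excellent and $\ol{IR_i}=\oI R_i$. So (\ref{eq:c}) gives $c_i$ with
$$
\ol{I+J^n}\,R_i\subseteq(\oI+J^{\floor{n/c_i}})R_i\qquad\mbox{for all } n
$$
(take $c_i=1$ if $IR_i=R_i$). Then (1) holds for any $c$ that is at least as
large as all the $c_i$.
\end{proof}

If $(R,m)$ is local and these conditions hold, the first part of the proof
shows that $f_{I,m}=f_{I\widehat R,\,m\widehat R}$. So in any Noetherian local
ring, if $f_{I,m}$ is finite and unbounded, then for large $n$ it is a linear
function plus a periodic one.

\section{Explicit bounds}

We begin with the case to which \cite{DS} reduces its theorem.

\begin{example}
Let $(R,m)$ be an excellent normal local domain of dimension at least two. Let
$I=gR=P_1^{(e_1)}\cap\cdots\cap P_r^{(e_r)}$ be a nonzero proper principal
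ideal, with $e_1=\max e_i$, and let $v_i$ be the valuation of $R_{P_i}$. Then
$\nb_I=\min v_i/e_i$ and $\oI:m^\infty=I$. If $x\notin I$, then
$\nb_I(x)\le1-1/e_1$. Equality holds when $v_1(x)=e_1-1$ and $v_i(x)\ge e_i$ for
$i>1$, and such an $x$ exists because the $P_i$ are distinct primes of height
one. So for large $n$,
$$
f_{I,m}(n)=\frac{n}{\max e_i}+(\mbox{a periodic function of $n$}).
$$
\end{example}

When $b=0$, Proposition~\ref{prop:key} computes the integral closure exactly.

\begin{example}
Let $\kappa$ be a field whose characteristic does not divide $d\ge2$, let
$R=\kappa[[x,y,z]]/(x^d+y^d+z^d)$, and let $I=(x^s)$. In
\cite[Example~4.1]{DS}, the inclusion $(\star)$ is obtained for general $s$
with $c$ a multiple of $sd^3(d-1)^3$.

We apply Proposition~\ref{prop:key} with $S=R$, $u=x$ and $J=m$. The initial
form of $x$ is a nonzerodivisor of $\gr_m(R)$, so we may take $l=1$. The ring
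$\gr_m(R/xR)=\kappa[y,z]/(y^d+z^d)$ is reduced, so we may take $b=0$. Let $n>s$
and $\rho=n/s$. Then $\nb_\rho=\nu_\rho$ and $(x^s)+m^n\subseteq F_n$, so
$\ol{(x^s)+m^n}\subseteq F_n$. With Lemma~\ref{lem:easy} we get
$$
\ol{(x^s)+m^n}=\sum_{a=0}^sx^a\,m^{(1-a/s)n}.
$$
For $a<s$, the number $a+\ceil{(1-a/s)n}$ is smallest at $a=s-1$. Moreover
$x^{s-1}y^j\notin(x^s)+m^{s+j}$, since $l=1$ and $y^j\notin(x)+m^{j+1}$.
Therefore
$$
f_{I,m}(n)=\ceil{n/s}+s-1\qquad\mbox{for all } n>s.
$$
In particular the least $c$ in $(\star)$ is $s$, whatever $d$ is.
\end{example}

For principal ideals of complete regular local rings containing a field, the
existence of $c$ is \cite[Corollary~3.7]{DS}. The value $c=s$ is obtained there
for the $s$th power of a variable or of a uniformizer of the coefficient ring
\cite[Propositions~3.2 and~3.8]{DS}. We show that the same value works for
every element of order $s$ in every regular local ring.

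\begin{prop}\label{prop:regular}
Let $(R,m)$ be a regular local ring, and let $g$ be a nonzero element of order
$s\ge1$. Then for all $n\ge s$,
$$
\ol{(g)+m^n}\subseteq(g)+m^{\ceil{n/s}+s-1}.
$$
If $\dim R\ge2$ and $g$ is the $s$th power of a regular parameter, the exponent
is optimal for every such $n$.
\end{prop}

\begin{proof}
The case $\dim R=1$ is trivial. Passing to $R[T]_{mR[T]}$, we may assume that
the residue field $\kappa$ is infinite. Let $x\in\ol{(g)+m^n}$ with
$x\notin(g)$. We denote initial forms in $\gr_m(R)=\kappa[X_1,\ldots,X_d]$ by a
star.

\smallskip
{\it Step one: Reduction to dimension two.}

After subtracting a multiple of $g$, we may assume that $g^*$ does not divide
$x^*$. Let $r=\ord_m(x)$. Choose coordinates in which $g^*$ is monic in $X_1$,
up to a scalar. The remainder of $x^*$ on division by $g^*$ is
$\sum_{i<s}c_iX_1^i$, where the $c_i$ are forms in $X_2,\ldots,X_d$, not all
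zero. After a linear change of these variables, $c_i(1,0,\ldots,0)\ne0$ for some
$i$. Let $R'$ be the quotient of $R$ by lifts of $X_3,\ldots,X_d$. In $R'$ the
elements $g$ and $x$ still have orders $s$ and $r$, and $g^*$ still does not
divide $x^*$. So $x\notin gR'+m^{r+1}R'$, and the proposition for $R'$ gives
$r\ge\ceil{n/s}+s-1$.

\smallskip
{\it Step two: Dimension two.}

Choose a regular parameter $y$ such that $y^*$ does not divide $g^*$. Then
$R/(g,y)$ has length $s$, and $(g,y^s)$ is a reduction of $m^s$. Put
$Q=(g,y^n)$, a parameter ideal of multiplicity $ns$. For every valuation $v$
that is nonnegative on $R$,
$$
n\,v(m)=\min\{(n/s)\,v(g),\ n\,v(y)\}\ge v(Q).
$$
Hence $\ol{(g)+m^n}=\ol Q$. Let $a\ge0$ be the largest integer with
$x\in(g,y^a)$. After subtracting a multiple of $g$, we have $x=y^ah$ with
$h\notin(g,y)$. As $R/(y)$ is a discrete valuation ring, $R/(h,y)$ has length at
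most $s-1$.

Since $g,y^n$ is a regular sequence, $Q^j:y^n=Q^{j-1}$ for all $j$. So
$\ord_Q(h^N)\ge\ord_Q(x^N)-\ceil{aN/n}$, and therefore
$$
\nb_Q(h)\ge1-a/n.
$$
On the other hand $\nb_Q(h)\le1-1/s$. This is clear if $h$ is a unit. Otherwise
$h^N,y^n$ is a system of parameters. The colength of a system of parameters is
at least the multiplicity of $Q$ times the product of their $Q$-adic orders
\cite[Theorem~14.9]{Matsumura}. So
$$
Nn(s-1)\ \ge\ \mbox{length}\,R/(h^N,y^n)\ \ge\ ns\,\ord_Q(h^N),
$$
as claimed. The two estimates give $a\ge n/s$.

Finally, $Q\subseteq m^s$ and $\ord_m$ is a valuation, so
$\ord_m(h)\ge s\,\nb_Q(h)\ge s(1-a/n)$. Thus
$$
\ord_m(x)\ge s+a(1-s/n)\ge n/s+s-1.
$$

\smallskip
For the last assertion, let $g=x_1^s$, where $x_1,x_2$ is part of a regular
system of parameters. The element $x_1^{s-1}x_2^{\ceil{n/s}}$ lies in
$\ol{(g)+m^n}$ by Lemma~\ref{lem:easy}, and it does not lie in
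$(g)+m^{\ceil{n/s}+s}$.
\end{proof}

No bound of this kind exists for ideals with two generators.

\begin{example}\label{ex:dependence}
Let $R=\kappa[[x,y,z]]$, and for $N\ge3$ let
$P_N=(x^2-z^{2N+1},\ y^2-xz^N)$. The ring $R/P_N$ is free of rank four over
$\kappa[[z]]$. It maps onto the domain $\kappa[[t^{4N+2},t^{4N+1},t^4]]$, which
also has rank four. So $P_N$ is prime, and
$\lambda(P_N)=\lambda(P_N,m)=1$.

Now $P_N+m^N=(x^2,y^2)+m^N$. Hence $xy$ lies in $\ol{P_N+m^N}$ but not in
$P_N+m^3$, so that $f_{P_N,m}(N)\le2$. It follows that for $I=P_N$ we must have
$k\ge N-2$ in the main theorem and $c>N/3$ in $(\star)$. Thus neither constant
can be bounded in terms of $R$, $\lambda(I)$, and the number and orders of the
generators of $I$.
\end{example}

\end{document}
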